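# A sharp Stokes theorem on every non-compact manifold, and the failure of nonlinear Evans potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valtorta and Veronelli obtained a $p$-parabolic analogue of Karp's divergence theorem for $p=2$ and for model manifolds. Their argument needs a $p$-harmonic exhaustion function, called an Evans potential. We prove the theorem for every $1<p<\infty$ on every non-compact Riemannian manifold, parabolic or not. The constant is attained on each manifold, and we characterize equality. We also answer in the negative the question whether $p$-parabolic manifolds carry Evans potentials. In every dimension $m\ge 2$ there is a manifold of bounded geometry which is $p$-parabolic for all $p>1$ and has a $p$-Evans potential only for $p=2$.

## 1. Introduction

Throughout, $M$ is a connected non-compact Riemannian manifold of dimension $m\ge2$, without boundary and not necessarily complete. Let $1<p<\infty$, $q=p/(p-1)$, $A(\xi)=|\xi|^{p-2}\xi$, and $\Delta_pu=\operatorname{div}A(\nabla u)$.

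A vector field $X\in L^1_{\rm loc}$ is *admissible* if its weak divergence lies in $L^1_{\rm loc}$ and $(\operatorname{div}X)_-\in L^1(M)$. For such a field put
$$\Phi(X)=\int_M\operatorname{div}X\in(-\infty,+\infty].$$

### Previous results

On a complete manifold, $\Phi(X)=0$ if $X\in L^1$ (Gaffney [4]), or if $\liminf_{r\to\infty}r^{-1}\int_{B_{2r}\setminus B_r}|X|=0$ (Karp [11]). The Kelvin–Nevanlinna–Royden criterion says that $M$ is $p$-parabolic if and only if $\Phi(X)=0$ for all admissible $X\in L^q$. It is due to Lyons and Sullivan [14] for $p=2$ and to Gol'dshtein and Troyanov [6] in general. There are also versions for manifolds with boundary [10] and a dynamical approach [17].

Valtorta and Veronelli [22] sought a $p$-parabolic analogue of Karp's theorem. They proved two criteria.

* For a continuous exhaustion $f\in W^{1,p}_{\rm loc}$ and an admissible $X\in L^q_{\rm loc}$, one has $\Phi(X)=0$ if
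$$\liminf_{r\to\infty}\frac1r\Big(\int_{\{r\le f<2r\}}|\nabla f|^p\Big)^{1/p}\Big(\int_{\{r\le f<2r\}}|X|^q\Big)^{1/q}=0.$$
This is the desired analogue when $f$ is a *$p$-Evans potential*, meaning that $f$ is $p$-harmonic outside a compact set and tends to $+\infty$.
* One has $\Phi(X)=0$ if $\int_{B_{r'}\setminus B_r}|X|^q=o\big(f_p(r')-f_p(r)\big)$ along a divergent sequence of annuli. Here $f_p(r)=\int_1^r\operatorname{area}(\partial B_s)^{-1/(p-1)}ds$. On model manifolds $f_p$ is $p$-harmonic, but in general it can be bounded even when $M$ is $p$-parabolic.

For $p=2$, Evans potentials exist on every parabolic manifold, by work of Kuramochi and Nakai; see [18] and Hansen–Netuka [7]. For $p\ne2$ they are known on model manifolds and under Harnack-type assumptions on the ends (see [21]). Kilpeläinen [12] proved the analogue for closed sets of zero capacity in $\mathbb R^m$.

On general complete $p$-parabolic manifolds, the best substitute is Valtorta's $p$-*super*harmonic exhaustion [21], extended in [16] and to graphs in [1]. That construction gives no positive lower bound for the flux at infinity, so it supplies no extremal field for the Stokes criterion. Existence of $p$-Evans potentials is left open in [21, 22]. Mari and Pessoa [15, §1.2] record it as an open problem that is likely to have a positive answer. I know of no later solution.

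### New results

**Theorem 1.** *Let $M$ and $p$ be arbitrary. Let $K$ be the closure of a non-empty, relatively compact, smooth open set, and let $\varepsilon>0$. There are $T\in(0,\infty]$ and a proper, locally Lipschitz function $E:M\to[0,T)$, vanishing on $K$, such that $T=\infty$ if and only if $M$ is $p$-parabolic, and such that the following hold. Write*
$$\mathcal M_{a,b}(X)=\frac1{b-a}\int_{\{a<E<b\}}|X|^q ,$$
*and let $0\le a_i<b_i<T$ be any sequences with $a_i\to T$.*

**(a)** *Every admissible $X$ satisfies*
$$\Big|\int_M\operatorname{div}X\Big|^q\le\liminf_{i\to\infty}\mathcal M_{a_i,b_i}(X).$$

**(b)** *There is an admissible $Y$, independent of the sequences, with $\Phi(Y)=1$ and $\mathcal M_{a_i,b_i}(Y)\to1$. If $\Phi(X)$ is finite, then*
$$\mathcal M_{a_i,b_i}(X)\to|\Phi(X)|^q\iff \mathcal M_{a_i,b_i}\big(X-\Phi(X)Y\big)\to0 .$$

**(c)** *On $M\setminus K$ one has $-\Delta_pE=\mu$, where $\mu\ge0$ is continuous, $\int\mu\le\varepsilon$, and $\operatorname{vol}(\operatorname{supp}\mu)\le\varepsilon$. For $0\le a<b<T$,*
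$$1\le\frac1{b-a}\int_{\{a<E<b\}}|\nabla E|^p\le1+\int_{\{E>a\}}\mu. \tag{1}$$

On a model manifold with $K=\overline B_1$, one can take $E=(f_p)_+$ and $\mu=0$, which recovers the criterion of [22]. The passage from (c) to (a) is the cutoff argument of [22]. What is new is that a function satisfying (c), and with it an extremal field, exists on every manifold.

**Corollary 2 (the $p$-parabolic Karp theorem).** *Let $M$ be $p$-parabolic, and let $E$ be the function constructed in Theorem 1.*

1. *If $X$ is admissible and $\liminf_{r\to\infty}r^{-1}\int_{\{r<E<2r\}}|X|^q=0$, then $\int_M\operatorname{div}X=0$.*
2. *If $u,v\in W^{1,p}_{\rm loc}(M)$ satisfy $\Delta_pu\ge\Delta_pv$ and $\liminf_{r\to\infty}r^{-1}\int_{\{r<E<2r\}}(|\nabla u|^p+|\nabla v|^p)=0$, then $u-v$ is constant.*

*On every such $M$, both statements become false if the quotients are only assumed bounded. Statement 1 also becomes false if $E$ is replaced by any continuous $f$ with $f/E\to\infty$ at infinity.*

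Statement 2 extends the finite-energy comparison theorem of [9]. The next theorem shows that one cannot take $\varepsilon=0$ in Theorem 1.

**Theorem 3.** *Let $m\ge2$, and let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a complete non-compact $m$-manifold $M$ of bounded geometry such that:*

1. *$\operatorname{vol}B_r(o)\le Cr\,\omega(r)$ for a fixed point $o$ and all $r\ge1$, and $M$ is $p$-parabolic for every $p>1$;*
2. *for every $p\ne2$, no function that is $p$-harmonic outside a compact set tends to $+\infty$ at infinity.*

*Conclusion 2 holds for every metric bi-Lipschitz equivalent to that of $M$.*

## 2. Standard tools

Call a continuous $u\in W^{1,p}_{\rm loc}$ a *quasi-solution* on an open set if there are a measurable field $Z$ and a constant $\Lambda$ with
$$\operatorname{div}Z=0,\qquad \langle Z,\nabla u\rangle\ge\Lambda^{-1}|\nabla u|^p,\qquad |Z|\le\Lambda|\nabla u|^{p-1}. \tag{2}$$
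The $p$-harmonic functions of any bi-Lipschitz equivalent metric are quasi-solutions. We use the following standard facts.

**(F1)** Quasi-solutions obey the weak maximum and minimum principles. They also satisfy Caccioppoli's inequality $\int\chi^p|\nabla u|^p\le C\int|u-c|^p|\nabla\chi|^p$ for constants $c$ and compactly supported Lipschitz $\chi\ge0$. Both facts follow by testing (2). The strong maximum principle holds for $p$-harmonic functions [8, Ch. 6].

**(F2)** (Local boundedness; [5, Ch. 7], [8, Ch. 3].) Let $D'\Subset D\Subset M$ and $s>0$. If $w\ge0$ and $-\Delta_pw\le g\in L^\infty(D)$ weakly, then
$$\sup_{D'}w\le C\Big(\int_Dw^s\Big)^{1/s}+C\|g\|_\infty^{1/(p-1)}.$$
The same estimate, with $g=0$, holds for $w=(u-c)_\pm$ when $u$ is a quasi-solution.

**(F3)** ([3, 13, 20].) Bounded weak solutions of $-\Delta_pw=g\in L^\infty$ satisfy local $C^{1,\alpha}$ estimates in terms of bounds for $w$ and $g$. These hold in the interior and up to smooth boundary portions on which $w$ is constant.

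We also use the strict monotonicity of $A$, and the uniform convexity of $L^s$ spaces of vector fields, whose modulus depends only on $s\in(1,\infty)$.

**Lemma 4.** *Let $w$ be as in* (F2), *with $D$ smooth and connected. Suppose that $w$ vanishes on a subset of $D$ of volume at least $\delta>0$, and that $\int_D|\nabla\min(w,t)|^p\le Lt$ for all $t>0$. Then $\sup_{D'}w$ is bounded in terms of $D,D',p,\Lambda,\delta,L$ and $\|g\|_\infty$.*

*Proof.* Poincaré's inequality for $\min(w,t)$ gives $\operatorname{vol}(D\cap\{w>t\})\le Ct^{1-p}$. Hence $\int_Dw^{(p-1)/2}\le C$, and (F2) applies. ∎

On a manifold of bounded geometry, these constants are uniform over balls of a fixed small radius.

## 3. Construction of $E$

The idea is to add to the capacity potentials a source that acts only where the solution is too small. This forces the limit to be proper, while the total source stays small.

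### Capacity potentials

Choose a smooth connected exhaustion $K\subset\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$. Let $V_n$ be the space of $\varphi\in W^{1,p}_{\rm loc}(M)$ that vanish on $K$ and equal a constant $\varphi(\infty)$ outside $\Omega_n$. By Poincaré's inequality, $V_n$ is a reflexive Banach space with norm $\|\nabla\varphi\|_p$. Put $V=\bigcup_nV_n$.

Let $v_n$ minimize $\int|\nabla v|^p$ over $\{v\in V_n:v(\infty)=1\}$, and let $c_n$ be the minimum. The function $v_n$ is Lipschitz, and it is $C^1$ and $p$-harmonic in $\Omega_n\setminus K$. By the strong maximum principle, $0\le v_n<1$ in $\Omega_n$. Moreover,
$$\int\langle A(\nabla v_n),\nabla\varphi\rangle=c_n\varphi(\infty)\qquad(\varphi\in V_n). \tag{3}$$

The numbers $c_n$ decrease to the $p$-capacity of $K$. So $R_n:=c_n^{-1/(p-1)}$ increases to a limit $R$, and $R=\infty$ exactly when $M$ is $p$-parabolic. Put $u_n=R_nv_n$. Then $\int|\nabla u_n|^p=R_n$.

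For $n\ge j$, the function $(v_j+v_n)/2$ has energy at least $c_n$. Uniform convexity therefore gives
$$\lim_{j\to\infty}\ \sup_{n\ge j}\|\nabla(v_j-v_n)\|_p=0. \tag{4}$$

**Lemma 5.** *Let $0<t<t'<R$ and $\gamma>0$. For every sufficiently large $j$ we have $R_j>t'$, and there are $w\in V_j$ and a continuous $\nu\ge0$ such that:*

1. *$0\le w\le t=w(\infty)$;*
2. *$\operatorname{supp}\nu$ is a compact subset of $\Omega_j\setminus\overline{\Omega}_{j-1}$ of volume at most $\gamma$;*
3. *$\int\langle A(\nabla w),\nabla\varphi\rangle=\int\nu\varphi$ for all $\varphi\in V$;*
4. *$\int_{\{u_n\le t'\}}\nu\le\gamma$ for all $n\ge j$.*

*Proof.* Fix $\delta_0\in(0,\frac14)$ with $t'/R<1-3\delta_0$. Take $j$ so large that $t'/R_j\le1-3\delta_0$.

For $0<\delta\le\delta_0$, let $\eta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1-2\delta]$ and to $0$ on $[1-\delta,\infty)$. Set
$$w=\lambda\int_0^{v_j}\eta(s)^{1/(p-1)}ds,\qquad \nu=-\lambda^{p-1}\eta'(v_j)|\nabla v_j|^p,$$
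where $\lambda\in[t,2t]$ is chosen so that property 1 holds.

The support of $\nu$ is a compact subset of $\{1-2\delta\le v_j<1\}$. These sets decrease to the empty set as $\delta\to0$, and $\max_{\overline\Omega_{j-1}}v_j<1$. So property 2 holds for small $\delta$.

We have $A(\nabla w)=\lambda^{p-1}\eta(v_j)A(\nabla v_j)$. Testing (3) for $v_j$ with $\eta(v_j)\varphi$ gives property 3.

Let $n\ge j$. On $\operatorname{supp}\nu\cap\{u_n\le t'\}$ we have $v_j\ge1-2\delta_0$ and $v_n\le1-3\delta_0$. Property 3 with $\varphi=|v_j-v_n|$ gives
$$\delta_0\int_{\{u_n\le t'\}}\nu\le\int\nu\,|v_j-v_n|\le(2t)^{p-1}c_1^{1/q}\|\nabla(v_j-v_n)\|_p .$$
This bound does not depend on $\delta$. By (4), property 4 holds for large $j$. ∎

### The approximating problems

Put $\gamma=\frac12\min(\varepsilon,1)$, and fix $0<t_1<t_2<\cdots$ tending to $R$. Apply Lemma 5 successively with the parameters $(t_j,t_{j+1},2^{-j}\gamma)$. After passing to a subsequence of the exhaustion, we may assume that the $j$-th application uses $\Omega_j$. Call the resulting functions $w_j,\nu_j$. The supports of the $\nu_j$ avoid $K$ and form a locally finite family.

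Let $\theta_j:\mathbb R\to[0,1]$ be continuous and nonincreasing, equal to $1$ on $(-\infty,t_j]$ and to $0$ on $[t_{j+1},\infty)$. The functional
$$v\mapsto\frac1p\int|\nabla v|^p-\sum_{j\le n}\int\nu_j\int_0^{v}\theta_j(s)\,ds$$
is continuous, convex and coercive on $\{v\in V_n:v(\infty)=R_n\}$. Let $E_n$ be a minimizer, and put $\mu_n=\sum_{j\le n}\nu_j\theta_j(E_n)$. For some Lagrange multiplier $F_n$,
$$\int\langle A(\nabla E_n),\nabla\varphi\rangle=\int\mu_n\varphi+F_n\varphi(\infty)\qquad(\varphi\in V_n). \tag{5}$$

We claim that
$$u_n\le E_n\le R_n,\qquad E_n\ge w_j\quad(j\le n). \tag{6}$$
Each inequality follows from the strict monotonicity of $A$, using a test function that vanishes at infinity.

* For $E_n\ge u_n$, test the equations of $u_n$ and $E_n$ with $(u_n-E_n)_+$ and use $\mu_n\ge0$.
* For $E_n\le R_n$, test (5) with $(E_n-R_n)_+$. Since $R_n>t_{n+1}$, we have $\mu_n=0$ where $E_n>R_n$.
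* For $E_n\ge w_j$, test the equations of $w_j$ and $E_n$ with $(w_j-E_n)_+$. Where $E_n<w_j\le t_j$, we have $\mu_n\ge\nu_j$.

Since $E_n\ge u_n$, property 4 of Lemma 5 gives
$$\int\nu_j\theta_j(E_n)\le2^{-j}\gamma\quad(j\le n),\qquad\text{so}\qquad\int\mu_n\le\gamma. \tag{7}$$

Testing (5) with $E_n$, and using the minimality of $u_n$, gives
$$R_n\le\int|\nabla E_n|^p\le(\gamma+F_n)R_n .$$
Testing (5) with $u_n$ and using Hölder's inequality then gives $F_nR_n\le(\gamma+F_n)^{1/q}R_n$. Hence
$$\tfrac12\le F_n\le C_p. \tag{8}$$

### Passage to the limit

Testing (5) with $\min(E_n,t)$ gives $\int|\nabla\min(E_n,t)|^p\le(1+C_p)t$.

Next test with $\zeta\min(E_n/s,1)$, where $0\le\zeta\in C_c^\infty(\Omega_n)$, and let $s\downarrow0$. This shows that $-\Delta_pE_n\le\mu_n\le\sum_j\nu_j$ in all of $\Omega_n$. Since $E_n=0$ on $K$, Lemma 4 bounds the $E_n$ locally uniformly.

By (F3), a subsequence converges in $C^1_{\rm loc}(M\setminus\operatorname{int}K)$ to a function $\tilde E$, which we extend by zero on $K$. By (8) we may assume $F_n\to F\ge\frac12$. The $\mu_n$ converge locally uniformly to $\tilde\mu=\sum_j\nu_j\theta_j(\tilde E)$, and by (7) they also converge in $L^1(M)$. So (5) passes to the limit for each $\varphi\in V$.

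By (6), $0\le\tilde E\le R$, and $\tilde E\ge t_j$ outside $\Omega_j$. Suppose $R<\infty$ and $\tilde E(x)=R$ at some point $x$. Then $\tilde\mu=0$ near $x$, so $\tilde E\equiv R$ near $x$ by the strong maximum principle. Thus $\{\tilde E=R\}$ is open and closed. It misses $K$, so it is empty. Hence $\tilde E:M\to[0,R)$ is proper.

Set $E=F^{-1/(p-1)}\tilde E$, $T=F^{-1/(p-1)}R$, and $\mu=\tilde\mu/F$. Then $\int\mu\le2\gamma\le\varepsilon$, $\operatorname{vol}(\operatorname{supp}\mu)\le\varepsilon$, and
$$\int\langle A(\nabla E),\nabla\varphi\rangle=\int\mu\varphi+\varphi(\infty)\qquad(\varphi\in V). \tag{9}$$
By properness, for $0\le a<b<T$ the function
$$\zeta_{a,b}=\frac{\min\{(E-a)_+,\,b-a\}}{b-a}$$
belongs to $V$, with $\zeta_{a,b}(\infty)=1$. Inserting it in (9) gives (1). This proves Theorem 1(c).

## 4. The Stokes theorem

Let $X$ be admissible. Let $0\le\varphi_i\le1$ be compactly supported Lipschitz functions converging pointwise to $1$. Dominated convergence for $(\operatorname{div}X)_-$ and Fatou's lemma for $(\operatorname{div}X)_+$ give
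$$\Phi(X)=\lim_i\int\varphi_i\operatorname{div}X=-\lim_i\int\langle X,\nabla\varphi_i\rangle. \tag{10}$$

*Proof of Theorem 1(a).* Take $\varphi_i=1-\zeta_{a_i,b_i}$. By Hölder's inequality and (1),
$$\int|X||\nabla\varphi_i|\le\Big(1+\int_{\{E>a_i\}}\mu\Big)^{1/p}\mathcal M_{a_i,b_i}(X)^{1/q}. \tag{11}$$
The first factor tends to $1$, so (10) gives the claim. ∎

*Proof of Theorem 1(b).* Let $0\le\chi\le1$ be smooth, equal to $0$ near $K$ and to $1$ outside a compact set. Put $Y=\chi A(\nabla E)$. Then
$$\operatorname{div}Y=\langle A(\nabla E),\nabla\chi\rangle-\chi\mu\in L^1(M),$$
and $\Phi(Y)=1$ by (9). Outside a compact set $|Y|^q=|\nabla E|^p$, so (1) gives $\mathcal M_{a_i,b_i}(Y)\to1$.

The equivalence is trivial if $\Phi(X)=0$. Otherwise $\operatorname{div}X\in L^1$, and we may normalize $\Phi(X)=1$. Write $\|\cdot\|_i=\mathcal M_{a_i,b_i}(\cdot)^{1/q}$, which is an $L^q$ norm on the $i$-th shell. Suppose $\|X\|_i\to1$. We have $\|Y\|_i\to1$, and $\liminf\|X+Y\|_i\ge2$ by (a). Uniform convexity gives $\|X-Y\|_i\to0$. The converse follows from the triangle inequality. ∎

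*Proof of Corollary 2.* Statement 1 is a special case of Theorem 1(a).

For statement 2, put $X=A(\nabla u)-A(\nabla v)$. Choose a smooth $g:\mathbb R\to(0,1)$ with $0<g'\le1$. Test $\operatorname{div}X\ge0$ with $(1-\zeta_{r,2r})g(u-v)$. As in (11), this gives
$$\int_{\{E\le r\}}g'(u-v)\langle X,\nabla u-\nabla v\rangle\le C\,\mathcal M_{r,2r}(X)^{1/q}.$$
The right side tends to $0$ along a sequence $r\to\infty$. Strict monotonicity gives $\nabla u=\nabla v$.

We turn to sharpness. The field $Y$ shows that boundedness is not enough in statement 1. If $f/E\to\infty$, then for each $\delta>0$ we have $\{f<2r\}\subset\{E<\delta r\}$ for large $r$. By (1), $\int_{\{f<2r\}}|Y|^q=o(r)$, although $\Phi(Y)=1$.

Finally, the functions $u_n\le E_n$ subconverge, by (F3), to some $u\le\tilde E$. By (3), $\int\langle A(\nabla u),\nabla\varphi\rangle=\varphi(\infty)$ for $\varphi\in V$. So $u$ is non-constant, and the test functions $\zeta\min(u/s,1)$ used above show that $\Delta_pu\ge0$ on $M$. By (3) and lower semicontinuity, $\int_{\{u<t\}}|\nabla u|^p\le t$. Hence $\int_{\{E<2r\}}|\nabla u|^p=O(r)$. Taking $v=0$ shows that boundedness is not enough in statement 2. ∎

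For an individual field, cutoffs adapted to that field may do better than any fixed exhaustion. For completeness we record the exact size condition. It is a max-flow min-cut duality in the spirit of Strang [19]. Both criteria of [22], and ours, work by showing that $\mathcal C(|X|)=0$ in the following notation.

**Proposition 6.** *For $0\le h\in L^1_{\rm loc}(M)$ let*
$$\mathcal C(h)=\sup_{L\ \rm compact}\ \inf\Big\{\int h|\nabla\varphi|:\ \varphi\in\operatorname{Lip}_c(M),\ \varphi=1\text{ on }L\Big\}.$$
*Then $\sup\{|\Phi(X)|:X\text{ admissible},\ |X|\le h\}=\mathcal C(h)$.*

*Proof.* The inequality $\le$ follows from (10), after truncating the cutoffs to $[0,1]$.

Conversely, fix $L\neq\emptyset$ and let $c$ be the corresponding infimum. For $\varphi\in\operatorname{Lip}_c(M)$ constant on $L$, we have $c|\varphi(L)|\le\|h\nabla\varphi\|_1$. By Hahn–Banach there is a field $B$ with $|B|\le1$ and $\int h\langle B,\nabla\varphi\rangle=c\,\varphi(L)$ for all such $\varphi$. In particular, $\operatorname{div}(hB)=0$ off $L$.

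Take $\varphi_0\in C_c^\infty(M,[0,1])$ equal to $1$ near $L$. Then $X=(\varphi_0-1)hB$ is admissible, $|X|\le h$, and $\Phi(X)=c$. ∎

## 5. A manifold without nonlinear Evans potentials

Notation in this section is independent of Sections 3 and 4.

Hansen and Netuka [7] used a ladder to show that Evans potentials can fail to exist in a *non-symmetric linear* potential theory. We also use ladders, but here the asymmetry comes from the nonlinearity.

The mechanism is as follows. Join a vertex to two others by edges of lengths $\ell$ and $\ell/\beta$, with $\beta$ small. The longer edge has weight about $\beta$ in determining the potential at the vertex. However, it carries a fraction about $\beta^{p-1}$ of a large current injected there. For $p\neq2$, iteration lets us send the current to one place while the potential is inherited from another.

### The construction

We may assume $\omega(r)\le1+\log r$. Choose integers $d_k$ with $d_1\ge6$, $d_{k+1}\ge2d_k$, and $\omega(d_k)\ge k$. Put
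$$N_k=2^{d_k},\qquad \beta_k=\begin{cases}d_k^{-2}/N_k,&k\text{ odd},\\ d_k^{2}/N_k,&k\text{ even}.\end{cases}$$
Then $0<\beta_k\le1$, and
$$N_k\beta_k^{p-1}=2^{(2-p)d_k}d_k^{\pm2(p-1)}\longrightarrow\begin{cases}\infty,&p<2,\\0,&p>2.\end{cases} \tag{12}$$

Partition the positive integers into consecutive blocks $\mathcal I_k=\{n_k,\dots,n_{k+1}-1\}$ with $N_k$ elements. Choose numbers $\lambda_n\ge d_n$ with $\lambda_{n+1}\ge\lambda_n^3$.

We define an oriented graph with vertices $a_k$ $(k\ge0)$ and $x_n,y_n$ $(n\ge1)$. Put $b_0=a_0$ and $b_k=x_{n_{k+1}-1}$. For $n\in\mathcal I_k$ define predecessors by
$$(x_n^-,y_n^-)=\begin{cases}(x_{n-1},y_{n-1}),&n>n_k,\\(b_{k-1},a_k),&n=n_k,\ k\text{ odd},\\(a_k,b_{k-1}),&n=n_k,\ k\text{ even}.\end{cases}$$
There are *spine* edges $a_{k-1}\to a_k$ of length $d_k$. For each $n\in\mathcal I_k$ there are three further edges:

| Edge | Length | Flux (defined below) |
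|---|---|---|
| $x_n^-\to x_n$ | $\lambda_n^3$ | $P_n$ |
| $y_n^-\to y_n$ | $\lambda_n$ | $Q_n$ |
| $y_n\to x_n$ | $\lambda_n^3/\beta_k$ | $S_n$ |

Thus block $k$ is a ladder with $N_k$ rungs. Its two rails start at $a_k$ and $b_{k-1}$, and it is joined to the next block at $b_k$. Every vertex has degree $2$ or $3$.

Let $\Sigma$ be the round $(m-1)$-sphere of volume $1$. On $S^m$ with two open balls removed, and on $S^m$ with three open balls removed, fix metrics that are products $\Sigma\times[0,\delta)$ near each boundary component. Replace each vertex $z$ by a copy $W_z$ of the appropriate piece. Replace each edge $e$ of length $\ell_e$ by the tube $\Sigma\times[0,\ell_e]$, and glue. The resulting manifold $M$ is connected and complete, and it has bounded geometry.

Fix $o\in W_{a_0}$. All edges at $a_j$, $x_j$ or $y_j$ have length at least $d_j$, for $j\ge1$. So the piece at such a vertex can meet $B_r(o)$ only if $d_j\le r$, which forces $j\le\omega(r)$. Thus at most $1+3\omega(r)$ pieces meet $B_r(o)$. Each of them, with its adjacent tubes, contributes volume at most $Cr$.

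Hence $\operatorname{vol}B_r(o)\le Cr\omega(r)$. The linear cutoff between $B_r$ and $B_{2r}$ has $p$-energy $O(r^{1-p}\log r)$, so $M$ is $p$-parabolic for all $p>1$. This proves conclusion 1 of Theorem 3.

### Proof of conclusion 2

Fix $p\ne2$. Suppose that $(u,Z)$ satisfies (2) outside a compact set $K_0$, and that $u\to+\infty$ at infinity. We shall show that $u$ is bounded along a sequence of points in the pieces $W_{b_k}$, which is a contradiction. Working with quasi-solutions also covers bi-Lipschitz changes of metric.

All statements below concern tubes and pieces sufficiently far out. Constants $C$, and those implicit in $O(\cdot)$, may depend on $p,\Lambda,u,M$, but not on $n$ or $k$. The letter $\rho$, with or without decorations, denotes a number in $[1/C,C]$ which may change from one occurrence to the next. Put
$$\psi(t)=\operatorname{sgn}(t)|t|^{1/(p-1)}.$$

We use the following elementary rule. If $g(t)=\operatorname{sgn}(t)|t|^\sigma$ with $\sigma>0$ fixed, then
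$$s=\rho t+O(\eta)\quad\Longrightarrow\quad g(s)=\rho' g(t)+O(\eta^\sigma). \tag{13}$$
Indeed, either the error is at most $|\rho t|/2$ and can be absorbed into $\rho$, or both $s$ and $t$ are $O(\eta)$.

**Step 1. Bounded local oscillation.**

Let $K_1$ be a compact neighbourhood of $K_0$, and let $t_0>\max(0,\max_{\partial K_1}u)$. For $t_0\le s<t$, consider the function equal to $\min\{(u-s)_+,t-s\}/(t-s)$ outside $K_1$ and to $0$ on $K_1$. The difference of any two such functions has compact support in $M\setminus K_0$. Hence
$$\frac1{t-s}\int_{\{s<u<t\}\setminus K_1}\langle Z,\nabla u\rangle$$
does not depend on $s$ and $t$.

We have $u>t_0$ outside a compact set $K_2\supset K_1$. Therefore
$$\int_{\{s<u<t\}\setminus K_2}|\nabla u|^p\le C(t-s)\qquad\text{for all real }s<t.$$
Apply Lemma 4 to $(u-c)_\pm$ on balls of a fixed small radius, where $c$ is a median of $u$ on the ball. By chaining such balls, $u$ has oscillation at most $C$ on each $W_z$ and on each unit-length section of a tube.

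**Step 2. Kirchhoff's and Ohm's laws.**

Define the flux through an oriented tube $e$ by $I_e=\int\langle Z,\nabla\zeta\rangle$, where the integral is over the tube, and $\zeta\in W^{1,p}$ is $0$ on the initial end and $1$ on the terminal end. Since $\operatorname{div}Z=0$, this does not depend on $\zeta$. For the same reason, the incoming and outgoing fluxes at each vertex have equal sums.

**Lemma 7.** *Consider a section of length $\ell$ of a tube with flux $I$. Suppose $|u-\alpha|\le\eta$ on its initial end and $|u-\alpha'|\le\eta$ on its terminal end. Then*
$$\alpha'-\alpha=\rho\,\ell\,\psi(I)+O(\eta).$$

*Proof.* Reversing the orientation if necessary, assume $D=\alpha'-\alpha\ge0$. By (F1), the oscillation of $u$ on the section is at most $D+2\eta$, and its energy on the middle third is at most $C(D+2\eta)^p\ell^{1-p}$. Compute $I$ with a $\zeta$ that rises linearly across the middle third. Hölder's inequality gives
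$$\ell|\psi(I)|\le C(D+2\eta).$$
If $D\le4\eta$, this proves the lemma with $\rho=1$.

If $D>4\eta$, let $\zeta$ be the truncation of $u$ between $\alpha+\eta$ and $\alpha'-\eta$ on the section, normalized to run from $0$ to $1$ and extended by constants. Then
$$I\ge\Lambda^{-1}(D-2\eta)^{p-1}\int|\nabla\zeta|^p\ge\Lambda^{-1}\Big(\frac D{2\ell}\Big)^{p-1}.$$
Together, the two estimates give $D=\rho\ell\psi(I)$. ∎

Let $U(z)>0$ be the value of $u$ at a chosen point of $W_z$. For an edge $e:z\to z'$, Lemma 7 gives
$$U(z')-U(z)=\rho\,\ell_e\psi(I_e)+O\big(\operatorname{osc}_{W_z}u+\operatorname{osc}_{W_{z'}}u\big). \tag{14}$$
By Step 1, the error is $O(1)$ and $|U(z')-U(z)|\le C\ell_e$. So all fluxes are $O(1)$.

Now sum the increments of $U$ along paths that follow predecessors back to the spine, and then follow the spine. The finitely many initial edges only affect the constant. Since $\sum_{j\le k}d_j\le2d_k$ and $\sum_{i<n}\lambda_i^3\le2\lambda_n$, we obtain
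$$U(a_k)=O(d_k),\qquad U(x_n^-)=O(\lambda_n),\qquad U(y_n)=O(\lambda_n). \tag{15}$$

**Step 3. The ladders carry almost no flux.**

Let $J_k$ be the flux from $b_k$ into block $k+1$, and put $P_n^+=P_n+S_n$. For $n\in\mathcal I_k$, Kirchhoff's law gives
$$P_n^+=\begin{cases}P_{n+1},&n+1\in\mathcal I_k,\\J_k,&\text{otherwise},\end{cases}\qquad\qquad P_n+Q_n=J_k. \tag{16}$$
By construction, $J_{k-1}=P_{n_k}$ for odd $k$, and $J_{k-1}=Q_{n_k}$ for even $k$.

Apply (14) and (15) to the two edges entering $x_n$:
$$U(x_n)=\rho\lambda_n^3\psi(P_n)+O(\lambda_n)=\rho'\lambda_n^3\beta_k^{-1}\psi(S_n)+O(\lambda_n).$$
Hence $\psi(S_n)=\rho\beta_k\psi(P_n)+O(\lambda_n^{-2})$. Put $e_n=\lambda_n^{-2(p-1)}$, and note that $\sum_{i\ge n}e_i\le Ce_n$. By (13), $S_n=\rho_n\beta_k^{p-1}P_n+O(e_n)$. Therefore
$$P_n=(1+\rho_n\beta_k^{p-1})^{-1}P_n^++O(e_n). \tag{17}$$

The factors in (17) lie in $(0,1)$, so iteration through the block gives
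$$P_{n_k}=\tau_kJ_k+O(e_{n_k}),\qquad \tau_k=\prod_{n\in\mathcal I_k}(1+\rho_n\beta_k^{p-1})^{-1}.$$
By (16),
$$J_{k-1}=\kappa_kJ_k+O(e_{n_k}),\qquad \kappa_k=\begin{cases}\tau_k,&k\text{ odd},\\1-\tau_k,&k\text{ even}.\end{cases}$$
Here $0\le\kappa_k\le1$, and
$$\tau_k\le\frac{C}{N_k\beta_k^{p-1}},\qquad 1-\tau_k\le CN_k\beta_k^{p-1}.$$
By (12), $\kappa_k\to0$ along odd $k$ if $p<2$, and along even $k$ if $p>2$. This is the only place where $p\ne2$ is used.

For $l>k$ we have $|J_k|\le\kappa_{k+1}\cdots\kappa_l|J_l|+Ce_{n_{k+1}}$. The $J_l$ are bounded, so letting $l\to\infty$ gives $J_k=O(e_{n_{k+1}})$. Returning to (16) and (17), we conclude that
$$P_n,\ Q_n,\ S_n=O(e_n),\qquad P_n+S_n=O(e_{n+1}). \tag{18}$$

**Step 4. The errors in Ohm's law are summable.**

Let $z\in\{x_n,y_n\}$. Every tube at $z$ has length at least $\lambda_n$, and by (18) its flux satisfies $|\psi(I_e)|\le C\lambda_n^{-2}$. Step 1, Lemma 7 and the maximum principle give $|u-U(z)|\le C$ on the sections of length $\lambda_n$ adjacent to $W_z$.

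Let $W_z^*$ be $W_z$ together with the adjacent sections of length $1$. Use Caccioppoli's inequality with a cutoff that equals $1$ on $W_z^*$ and falls linearly to $0$ at distance $\lambda_n$ from $W_z$. This gives $\int_{W_z^*}|\nabla u|^p\le C\lambda_n^{1-p}$. By Poincaré's inequality and (F2),
$$\operatorname{osc}_{W_z}u\le C\lambda_n^{-1/q}.$$

Put $\delta_n=\lambda_{n-1}^{-1/q}$, so that $\sum_{i\ge n}\delta_i\le C\delta_n$. Then (14) holds with error $O(\delta_n)$ on the three edges indexed by $n$, unless the edge starts at a spine vertex $a_k$.

Exactly one ladder edge starts at $a_k$. We change the number $U(a_k)$ by $O(1)$ so that (14) holds on that edge with no error. Spine edges will not be used again, and we still have $|U(a_k)|\le Cd_k$.

**Step 5. The potential stays bounded along the $b_k$.**

By (14) and (18),
$$U(y_n)=U(y_n^-)+O(\delta_n). \tag{19}$$
By (13) and (18), $\psi(P_n)=-\rho\psi(S_n)+O(\lambda_{n+1}^{-2})$. Since $\lambda_n^3\lambda_{n+1}^{-2}\le\delta_n$, two applications of (14) give, for $n\in\mathcal I_k$,
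$$U(x_n)-U(x_n^-)=-\rho\lambda_n^3\psi(S_n)+O(\delta_n)=-\rho_n'\beta_k\big(U(x_n)-U(y_n)\big)+O(\delta_n).$$
With $\theta_n=(1+\rho_n'\beta_k)^{-1}$, this reads
$$U(x_n)=\theta_nU(x_n^-)+(1-\theta_n)U(y_n)+O(\delta_n).$$
Iterate these convex combinations through the block and use (19). We obtain
$$U(b_k)=\pi_kU(x_{n_k}^-)+(1-\pi_k)U(y_{n_k}^-)+O(\delta_{n_k}),\qquad \pi_k=\prod_{n\in\mathcal I_k}\theta_n .$$

The two starting vertices are $a_k$ and $b_{k-1}$. The weight of $U(a_k)$ is small for both parities:

* for odd $k$, it is $1-\pi_k\le CN_k\beta_k=Cd_k^{-2}$;
* for even $k$, it is $\pi_k\le C/(N_k\beta_k)=Cd_k^{-2}$.

Since $U(b_{k-1})>0$ and $|U(a_k)|\le Cd_k$, it follows that
$$U(b_k)\le U(b_{k-1})+\frac C{d_k}+C\delta_{n_k}.$$
The last two terms are summable in $k$, so $\sup_kU(b_k)<\infty$. But the pieces $W_{b_k}$ leave every compact set, which contradicts $u\to+\infty$. This proves Theorem 3. ∎
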